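\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\rr}{\mathbf r}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\0}{\mathbf 0}

\begin{document}

\title[A short proof of Simmons' theorem]{A short proof of the Hausdorff measure version of the Jarn\'ik--Schmidt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

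\begin{abstract}
We give a short elementary proof of Simmons' theorem on the Hausdorff $f$-measure of the set of $m\times n$ matrices that are not $\psi$-approximable. The theorem includes his formula $mn-\theta\kappa+o(\kappa)$ for the dimension of the set of matrices that are badly approximable with constant $\kappa$. The proof uses no ergodic theory, no dual lattices and no mass distribution. It also gives a power saving in the error term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Let $m,n\geq1$, $d=m+n$ and $\alpha=m/d$. The spaces $\R^m$ and $\R^n$ carry arbitrary norms $\|\cdot\|_\mu$ and $\|\cdot\|_\nu$, whose unit balls have volumes $V_\mu$ and $V_\nu$. We drop the subscripts of these norms, give $\R^d=\R^m\times\R^n$ the maximum of the two, and give matrices the operator norm. Write $\MM$ for the space of real $m\times n$ matrices and $|S|$ for the Lebesgue measure of $S$. Unless stated otherwise, constants, including those implied by $\ll$, $\asymp$ and $O(\cdot)$, depend only on $m$, $n$ and the norms.

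For $\psi:(0,\infty)\to(0,\infty)$ put $\phi(q)=q^n\psi(q)^m$. The inequality $\|A\qq-\pp\|\leq\psi(\|\qq\|)$ then reads
\begin{equation}\label{approx}
\|A\qq-\pp\|^m\|\qq\|^n\leq\phi(\|\qq\|).
\end{equation}
Let $B(\psi)$ be the set of $A\in\MM$ that are \emph{not $\psi$-approximable}, meaning that \eqref{approx} has only finitely many solutions $(\pp,\qq)\in\Z^m\times(\Z^n\setminus\{\0\})$. When $\phi$ is a constant $\kappa$ we write $B(\kappa)$. Finally, let
\[
\eta=\frac{nV_\mu V_\nu}{2\zeta(d)},\qquad \theta=\alpha\eta .
\]

\subsection{A brief history}
The badly approximable matrices, which form the set $\bigcup_{\kappa>0}B(\kappa)$, have Hausdorff dimension $mn$. This is due to Jarn\'ik \cite{Jarnik} for $m=n=1$ and to Schmidt \cite{Schmidt} in general. For $m=n=1$ and the usual absolute value, Kurzweil \cite{Kurzweil} showed that $B(\kappa)$ has codimension of order $\kappa$, and Hensley \cite{Hensley} obtained the expansion
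\begin{equation}\label{hensley}
\dim_H B(\kappa)=1-\frac6{\pi^2}\kappa-\frac{72}{\pi^4}\kappa^2|\log\kappa|+O(\kappa^2).
\end{equation}
In higher dimensions, Weil \cite{Weil} and Broderick and Kleinbock \cite{BK} found upper and lower bounds of different orders. Simmons \cite{Simmons} then determined the first-order term, together with a Hausdorff measure law for $B(\psi)$. We know of no other proof of his results in general dimension. See \cite[\S1]{YZ} for a recent account of related questions.

\subsection{Main results}
Following \cite{Simmons}, call $\psi$ \emph{nice} if $\phi$ is nonincreasing and
\[
F_\psi(Q)=\sum_{1\leq q\leq Q}\frac{\phi(q)}q
\]
is unbounded. For nice $\psi$ and a dimension function $f$ (see Section \ref{secHD}), set
\[
M_\psi=\phi(1),\qquad L_{f,\psi}=\liminf_{\rho\to0}\frac{\log\big(f(\rho)/\rho^{mn}\big)}{F_\psi(\rho^{-\alpha})}.
\]
Simmons proved the following three theorems \cite[\S1.3]{Simmons}. The third is his main theorem and contains the other two.

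\begin{theorem}\label{thmdim}
As $\kappa\to0$, we have $\dim_H B(\kappa)=mn-\theta\kappa+o(\kappa)$.
\end{theorem}

\begin{theorem}\label{thmmeasure}
Suppose that $\psi$ is nice and $\phi(q)\to0$ as $q\to\infty$. Then $\HH^f(B(\psi))$ is zero if $L_{f,\psi}<\eta$ and infinite if $L_{f,\psi}>\eta$.
\end{theorem}

\begin{theorem}\label{thmmain}
There are continuous functions $c_{\mu,\nu},C_{\mu,\nu}:[0,\infty)\to[0,\infty]$, determined by $m$, $n$ and the norms and both equal to $\eta$ at $0$, such that for every nice $\psi$ and every dimension function $f$,
\[
\HH^f(B(\psi))=\begin{cases}0&\text{if }L_{f,\psi}<c_{\mu,\nu}(M_\psi),\\ \infty&\text{if }L_{f,\psi}>C_{\mu,\nu}(M_\psi).\end{cases}
\]
\end{theorem}

We prove Theorem \ref{thmmain} in the following quantitative form.

\begin{theorem}\label{thmquant}
There are constants $M_0,K>0$ and $0<\sigma<1$ with the following property. Let $f$ be a dimension function, and let $\psi$ be nice with $M=M_\psi\leq M_0$.
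\begin{itemize}
\item[(i)] If $L_{f,\psi}>\eta(1+KM|\log M|)$, then $\HH^f(B(\psi))=\infty$.
\item[(ii)] If $L_{f,\psi}<\eta(1-KM^\sigma)$, then $\HH^f(B(\psi))=0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thmdim}--\ref{thmmain} assuming Theorem \ref{thmquant}]
For Theorem \ref{thmmain}, take
\[
c_{\mu,\nu}(M)=\eta\max\big(0,1-(M/M_1)^\sigma\big),\qquad C_{\mu,\nu}=\eta^2/c_{\mu,\nu}.
\]
If $M_1\leq M_0$ is small enough, Theorem \ref{thmquant} covers the case $M_\psi<M_1$. For $M_\psi\geq M_1$ only the case $L_{f,\psi}<0$ has content. There $\liminf_{\rho\to0}f(\rho)/\rho^{mn}=0$, so $\HH^f(\MM)=0$ by \eqref{box} below.

For Theorem \ref{thmmeasure}, replace $\phi$ by $\min(\phi,\epsilon)$ with $\epsilon$ small. This changes neither $B(\psi)$ nor $L_{f,\psi}$.

For Theorem \ref{thmdim}, take $\phi\equiv\kappa$ and $f(\rho)=\rho^{mn-s}$. Then $L_{f,\psi}=s/(\alpha\kappa)$, so for small $\kappa$
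\begin{equation}\label{effective}
\theta\kappa(1-K\kappa^\sigma)\leq mn-\dim_H B(\kappa)\leq\theta\kappa(1+K\kappa|\log\kappa|).
\end{equation}
This is stronger than the required asymptotic.
\end{proof}

By \eqref{hensley}, the error term on the right of \eqref{effective} has the correct order when $m=n=1$.

The proof of Theorem \ref{thmquant} quotes no result from \cite{Simmons}, but it keeps several ideas from there. These are the comparison of lattice sums with integrals followed by M\"obius inversion, the use of two moments on blocks of scales for the upper bound, and the observation that $O(|\log\kappa|)$ scales per block may be wasted. The simplification comes from two changes.

First, the lower bound in \cite{Simmons} builds a measure on a Cantor set, and uses the Howe--Moore theorem to keep the associated lattices returning to a compact set. We need only a first moment and an induction on Lebesgue measure. The induction is that of Peres and Schlag \cite[Lemma 2.1]{PS}, a one-sided form of the Lov\'asz local lemma. Related arguments give full-dimension results in \cite{BaV,BM}. To reach Hausdorff measure we add the balls of a hypothetical cover to the sets being deleted, a device used for games in \cite[\S4]{BHNS}.

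Second, the second moment in \cite{Simmons} is estimated in an arbitrary lattice. This requires a theory of ``regular'' vectors, defined through the dual lattice, and separate arguments for $n=1$ and $n\geq2$. We change basis to return to $\Z^d$, where the estimate is classical and takes a few lines. The change of basis loses a factor, which is harmless because the second moment enters only as an error term.

\section{Hausdorff measure and dimension}\label{secHD}

By a \emph{dimension function} we mean a nondecreasing $f:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. For $S\subset\MM$, take the infimum of $\sum_i f(\rho_i)$ over countable covers of $S$ by balls of radii $\rho_i\leq\epsilon$. Its limit as $\epsilon\to0$ is $\HH^f(S)$. The dimension $\dim_H S$ is the infimum of the $s>0$ for which $f(\rho)=\rho^s$ gives $\HH^f(S)=0$.

Let $\KK=[0,1]^{mn}\subset\MM$. A \emph{cube of level $k$} is one of the $2^{kmn}$ closed dyadic cubes $C=A_C+2^{-k}\KK$ into which $\KK$ is divided. For $0<\rho\leq1$, let $k(\rho)$ be the integer $k$ with $2^{-k-1}<\rho\leq2^{-k}$. If $S\subset\KK$ and $S_k$ is the union of the cubes of level $k$ that meet $S$, then $O(\rho^{-mn}|S_{k(\rho)}|)$ balls of radius $\rho$ cover $S$. Hence
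\begin{equation}\label{box}
\HH^f(S)\ll\liminf_{\rho\to0}\frac{f(\rho)}{\rho^{mn}}\,|S_{k(\rho)}|.
\end{equation}

\section{Heuristic argument}

This section recalls the picture from \cite[\S3]{Simmons} and is not used in the proof. The solutions of \eqref{approx} with $2^{\alpha j}\leq\|\qq\|<2^{\alpha(j+1)}$ act on $\MM$ at about the scale $2^{-j}$. If $\phi$ is close to $\kappa_j$ on this range, they are the integer points of a region of volume about $nV_\mu V_\nu\alpha\kappa_j\log2$. Primitive vectors, counted up to sign, have density $1/(2\zeta(d))$. So step $j$ should delete a proportion $\theta\kappa_j\log2$ of the matrices that remain, leaving a set of measure about $\exp(-\eta F_\psi(\rho^{-\alpha}))$ at scale $\rho$. By \eqref{box}, this suggests the threshold $L_{f,\psi}=\eta$.

\section{Preliminaries and notation}

From now on $\psi$ is nice and $M=M_\psi$ is smaller than a suitable constant. We redefine $\phi$ to be $M$ on $(0,1)$, which affects neither $B(\psi)$ nor $F_\psi$. Vectors of $\R^d$ are written $\rr=(\xx,\yy)$.

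\subsection{Lattices}
The \emph{height} of a lattice $\Lambda\subset\R^d$ of covolume one is $H=\lambda^{-d}$, where $\lambda$ is the least norm of a nonzero vector of $\Lambda$. We use one classical theorem, due to Hermite (see \cite{Cassels}): \emph{every lattice of covolume one has a basis whose norms have product $O(1)$.}

\begin{lemma}\label{lembasis}
We have $H\gg1$, and $\Lambda=g\Z^d$ for some $g$ with $\|g\|,\|g^{-1}\|\ll H$. The number of $\rr\in\Lambda$ with $0<\|\rr\|\leq T$ is $O(HT^d)$ for all $T>0$, and $O(T^d)$ for $T\geq H$.
\end{lemma}

\begin{proof}
Take Hermite's basis as the columns of $g$. All columns have norm at least $\lambda$. Hence $\lambda\ll1$, each column is $O(\lambda^{1-d})$, and each cofactor is $O(\lambda^{-1})$. The count is zero if $T<\lambda$. Otherwise compare volumes, placing at each point a ball of radius $\lambda/2$ for the first bound, and a translate of $g[0,1)^d$ for the second.
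\end{proof}

As in Dani's correspondence \cite{Dani}, we attach to $A\in\KK$ the lattices of covolume one
\[
\Lambda_k(A)=\big\{\big(2^{kn/d}(A\qq-\pp),\,2^{-km/d}\qq\big):(\pp,\qq)\in\Z^d\big\}\qquad(k\geq0).
\]
The vector $(\xx,\yy)$ corresponding to $(\pp,\qq)$ satisfies $\|\xx\|^m\|\yy\|^n=\|A\qq-\pp\|^m\|\qq\|^n$. Let $H_k(A)$ be the height of $\Lambda_k(A)$. For a cube $C$ of level $k$, put $\Lambda_C=\Lambda_k(A_C)$ and $H_C=H_k(A_C)$. We parametrize $C$ by $A=A_C+2^{-k}X$ with $X\in\KK$. Then
\[
\Lambda_k(A)=u_X\Lambda_C,\qquad\text{where }u_X(\xx,\yy)=(\xx+X\yy,\yy).
\]
The maps $u_X^{\pm1}$ are bounded, and passing from $k$ to $k+1$ shortens vectors by a factor of at most $2^\alpha$. Therefore
\begin{equation}\label{heights}
H_k(A)\asymp H_C\quad(A\in C),\qquad H_{k+1}(A)\leq2^mH_k(A).
\end{equation}
We also have, for $\rr\neq\0$ and $s>0$,
\begin{equation}\label{slab}
|\{X\in\KK:\|\xx+X\yy\|\leq s\}|\ll(s/\|\rr\|)^m.
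\end{equation}
Indeed, the set is empty unless $\|\rr\|\ll s+\|\yy\|$. Its measure is $\ll\min(1,(s/\|\yy\|)^m)$, as one sees by varying only the column of $X$ that multiplies the coordinate of $\yy$ of largest modulus.

\subsection{Counting functions}
Let $Q_0$ be the least norm of a nonzero vector of $\Z^n$, and let $Q_j=2^{\alpha j}Q_0$. For $j\geq0$ and $0<\kappa\leq1$, let $N_j^\kappa(A)$ count, up to sign, the primitive $(\pp,\qq)\in\Z^d$ with
\[
Q_j\leq\|\qq\|<Q_{j+1},\qquad\|A\qq-\pp\|^m\|\qq\|^n\leq\kappa.
\]
Put $W_j(\kappa)=\{A\in\KK:N_j^\kappa(A)\geq1\}$. On a cube $C$ of level $k\leq j$, and with $Q=Q_{j-k}$, the function $N_j^\kappa$ counts up to sign the primitive $\rr\in\Lambda_C$ with
\begin{equation}\label{local}
Q\leq\|\yy\|<2^\alpha Q,\qquad\|\xx+X\yy\|^m\|\yy\|^n\leq\kappa.
\end{equation}
Since $Q\gg1$ and $X\in\KK$, these inequalities imply
\begin{equation}\label{size}
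\|\rr\|\asymp Q,\qquad\|\xx+X\yy\|^m\leq\kappa Q^{-n}.
\end{equation}

\subsection{Choice of the sequence $(\kappa_j)$}
We shall take $\kappa_j=\phi(Q_j)$ for the lower bound and $\kappa_j=\phi(Q_{j+1})$ for the upper bound. This subsection applies to both choices. Put
\[
\ell_j=\lceil3\log_2(1/\kappa_j)\rceil,\qquad\omega=\theta\log2,\qquad D=6d^2.
\]
Then $\kappa_j$ is nonincreasing, $\ell_j$ is nondecreasing, and
\begin{equation}\label{lag}
\kappa_j\leq M,\qquad2^{-\ell_j}\leq\kappa_j^3,\qquad\kappa_j\ell_j\ll M|\log M|.
\end{equation}
Since $\phi$ is monotone, comparison of both sides with $\eta\int_1^{\rho^{-\alpha}}\phi(q)\,dq/q$ gives
\begin{equation}\label{sum}
\omega\sum_{j<k(\rho)}\kappa_j=\eta F_\psi(\rho^{-\alpha})+O(1).
\end{equation}
In particular $\sum_j\kappa_j=\infty$.

\begin{lemma}\label{lemthick}
Let $0<\kappa\leq\kappa_j$. A cube of level $k\geq j+\ell_j$ that meets $W_j(\kappa)$ is contained in $W_j(\kappa+\kappa_j^2)$.
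\end{lemma}

\begin{proof}
If $\|\qq\|<Q_{j+1}$, then $\|A\qq-\pp\|\,\|\qq\|^{n/m}$ varies over the cube by $\ll2^{-k}\|\qq\|^{d/m}\ll2^{j-k}\leq\kappa_j^3$. Now take $m$th powers.
\end{proof}

\begin{lemma}\label{lemheight}
There is a constant $K_0$ such that $A\in\KK$ satisfies $H_k(A)\leq K_0/\kappa_k$ in each of the following cases:
\begin{itemize}
\item[(a)] $A\notin W_j(\kappa_j)$ for all $j<k$;
\item[(b)] $A\in B(\psi)$, and $k$ is large in terms of $A$ and $\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rr\in\Lambda_k(A)$ correspond to a primitive $(\pp,\qq)$. If $\qq=\0$ or $\|\qq\|\geq Q_k$, then $\|\rr\|\gg1$. Otherwise, in case (a),
\[
\|\rr\|^d\geq\|A\qq-\pp\|^m\|\qq\|^n>\kappa_k.
\]
The same holds in case (b), except for the finitely many solutions of \eqref{approx}. Each of these has $A\qq\neq\pp$, since otherwise all its multiples would be solutions. The corresponding $\|\rr\|$ therefore tends to infinity with $k$.
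\end{proof}

\section{Lattice estimates}

In this section $C$ is a cube of level $k$, $\Lambda=\Lambda_C$ and $H=H_C$. We write $\PP_C$ and $\E_C$ for probability and expectation when $A$ is uniform in $C$, that is, when $X$ is uniform in $\KK$.

\subsection{The first moment}

\begin{proposition}\label{propfirst}
For $j\geq k$ and $0<\kappa\leq1$,
\[
\E_C N_j^\kappa=\omega\kappa\big(1+O(H^22^{-\alpha(j-k)/2})\big).
\]
\end{proposition}

\begin{proof}
Let $Q=Q_{j-k}$. For $|t|\leq\alpha/4$ put $\KK_t=[-t,1+t]^{mn}$ and
\begin{gather*}
R_t=\{(\xx,\yy):e^{-t}Q\leq\|\yy\|<e^t2^\alpha Q,\ \|\xx\|^m\|\yy\|^n\leq e^t\kappa\},\\
G_t(\rr)=|\{X\in\KK_t:u_X\rr\in R_t\}|.
\end{gather*}
By \eqref{local}, $2\E_C N_j^\kappa$ is the sum of $G_0$ over the primitive vectors of $\Lambda$. Since $u_X$ preserves volume, Fubini's theorem gives
\begin{equation}\label{volume}
\int G_t=|\KK_t|\,|R_t|=(1+2t)^{mn}\,nV_\mu V_\nu e^t\kappa\,(\alpha\log2+2t)=2\zeta(d)\omega\kappa\,(1+O(|t|)).
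\end{equation}

We claim that for a small constant $c>0$ and $0<t\leq\alpha/4$,
\begin{equation}\label{sandwich}
e^{-t}G_{-t}(\rr')\leq G_0(\rr)\leq e^tG_t(\rr')\qquad\text{whenever }\|\rr-\rr'\|\leq ctQ.
\end{equation}
By symmetry in $\rr$ and $\rr'$, it suffices to show that $G_s(\rr)\leq e^tG_{s+t}(\rr')$ for $s\in\{-t,0\}$. We may assume $G_s(\rr)>0$, so that $\|\yy\|\asymp Q$ and $\|\yy'\|/\|\yy\|=1+O(ct)$. Choose a row vector $\xi$ with $\xi\yy'=1$ and $\|\xi\|\ll1/Q$, and set
\[
X'=X+\big(\xx-\xx'+X(\yy-\yy')\big)\xi,\qquad\text{so that}\quad\xx'+X'\yy'=\xx+X\yy.
\]
The affine map $X\mapsto X'$ moves points of $\KK_s$ by $O(ct)$ and has Jacobian $1+O(ct)$. For small $c$, it therefore sends the set defining $G_s(\rr)$ into the set defining $G_{s+t}(\rr')$, with Jacobian at least $e^{-t}$. This proves \eqref{sandwich}.

Next we show that for every integer $a\geq1$,
\begin{equation}\label{dilate}
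\sum_{\rr\in a\Lambda}G_0(\rr)=2\zeta(d)\omega\kappa\,a^{-d}\Big(1+O\big(H(aH/Q)^{1/2}\big)\Big).
\end{equation}
By Lemma \ref{lembasis}, $a\Lambda$ has a fundamental parallelepiped $P\ni\0$ of volume $a^d$ and diameter $O(aH)$. If $aH/Q$ is below a small constant, average \eqref{sandwich} over $\rr'\in\rr+P$ with $t\asymp aH/Q$, sum over $\rr\in a\Lambda$, and apply \eqref{volume}. This gives \eqref{dilate} with the smaller relative error $O(aH/Q)$. If instead $aH/Q\gg1$, it is enough to bound the sum by $O(\kappa a^{-d}H)$. By \eqref{size}, \eqref{slab} and Lemma \ref{lembasis}, it has $O(H(Q/a)^d)$ nonzero terms, each $O(\kappa Q^{-d})$. So \eqref{dilate} holds in both cases.

Finally, multiply \eqref{dilate} by the M\"obius function of $a$ and sum over $a$. As $\sum_a a^{1/2-d}$ converges, we obtain $2\E_C N_j^\kappa=2\omega\kappa(1+O(H^{3/2}Q^{-1/2}))$.
\end{proof}

The rest of this section is needed only for the upper bound.

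\subsection{The second moment}
The next lemma is a form of the classical overlap estimates of Gallagher \cite{Gallagher} and Sprind\v zuk \cite{Sprindzuk}; see also \cite[\S\S2--3]{BeV}.

\begin{lemma}\label{lemtorus}
Fix $\qq,\qq'\in\Z^n$ and $s,s'>0$, and let $Y$ be uniform in $[-1,1]^{mn}$. Consider the pairs $\pp,\pp'\in\Z^m$ such that $(\pp,\qq)$ and $(\pp',\qq')$ are linearly independent and
\[
\|\pp+Y\qq\|\leq s,\qquad\|\pp'+Y\qq'\|\leq s'.
\]
Their expected number is $O((ss')^m)$.
\end{lemma}

\begin{proof}
If $\qq,\qq'$ are linearly independent, then $(Y\qq,Y\qq')$ is uniform modulo $\Z^{2m}$, and the expectation is $V_\mu^2(ss')^m$. If $\qq=\qq'=\0$, then $\pp,\pp'\neq\0$ and the bound is clear.

Otherwise $\qq=a\vv$ and $\qq'=a'\vv$, with $\vv\in\Z^n\setminus\{\0\}$ and coprime integers $a,a'$. By symmetry assume $|a|s'\leq|a'|s$, so that $a'\neq0$. The integer vector
\[
\ww=a'\pp-a\pp'=a'(\pp+Y\qq)-a(\pp'+Y\qq')
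\]
is nonzero by linear independence, and $\|\ww\|\leq2|a'|s$. So it has $O((|a'|s)^m)$ possible values. Once $\ww$ is fixed, $\pp'$ lies in a single class modulo $a'$ and determines $\pp$. Since $Y\vv$ is uniform modulo $\Z^m$, the expected number of $\pp'$ in that class with $\|\pp'+a'Y\vv\|\leq s'$ is $V_\mu(s'/|a'|)^m$. Multiply the two bounds.
\end{proof}

\begin{proposition}\label{propsecond}
Let $N=\sum_{j\in J}N_j^{\gamma_j}$, where $J$ is a finite set of integers $j\geq k$ and $0<\gamma_j\leq1$. Then, with $b=2mn+2d$,
\[
\E_C\big(N(N-1)\big)\ll H^b\Big(\sum_{j\in J}\gamma_j\Big)^2.
\]
\end{proposition}

\begin{proof}
Write $\Lambda=g\Z^d$ as in Lemma \ref{lembasis}. For $X\in\KK$, the $m\times d$ matrix $(I_m,X)g$ has rank $m$. Reorder the columns of $g$ so that the first $m$ columns of $(I_m,X)g$ give an $m\times m$ minor of largest modulus. This splits $\KK$ into at most $d!$ measurable pieces according to the ordering, and it suffices to treat one piece. There Cramer's rule gives
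\[
(I_m,X)\,g=h\,(I_m,Y),\qquad h=h(X)\in\mathrm{GL}_m(\R),\quad Y=Y(X)\in[-1,1]^{mn}.
\]
The first $m$ columns of this identity and of $h^{-1}(I_m,X)=(I_m,Y)g^{-1}$ show that $\|h\|,\|h^{-1}\|\ll H$.

Let $X'$ be another point of the piece, and let $Y'=Y(X')$. Since $(I_m,Y')g^{-1}$ annihilates the block column $\binom{-X'}{I_n}$,
\[
X-X'=(I_m,X)\binom{-X'}{I_n}=h\,(0,Y-Y')\,g^{-1}\binom{-X'}{I_n}.
\]
So $X\mapsto Y$ has an $O(H^2)$-Lipschitz inverse. It therefore carries Lebesgue measure on the piece to a measure that is at most $O(H^{2mn})$ times Lebesgue measure on $[-1,1]^{mn}$.

Now $N(N-1)$ counts ordered pairs of primitive vectors that are distinct up to sign, hence linearly independent. If $\rr=g(\pp,\qq)$ is counted by $N_j^{\gamma_j}$, then $\pp+Y\qq=h^{-1}(\xx+X\yy)$, and \eqref{size} gives
\[
\|\qq\|\ll HQ_{j-k},\qquad\|\pp+Y\qq\|^m\ll H^m\gamma_jQ_{j-k}^{-n}.
\]
There are $O(H^nQ_{j-k}^n)$ such $\qq$. By Lemma \ref{lemtorus}, each pair of indices $i,j\in J$ thus contributes $O(H^{2mn}\cdot H^d\gamma_i\cdot H^d\gamma_j)$.
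\end{proof}

\subsection{Most subcubes have small height}
To control the factor $H^b$ we use a weak form of quantitative nondivergence (compare \cite{KM}), which follows from a union bound.

\begin{lemma}\label{lemreturn}
Let $k_1\geq k$, $Q=2^{\alpha(k_1-k)}$ and $T\geq1$. Then
\[
\PP_C\big(H_{k_1}(A)>T\big)\ll T^{-\alpha}(1+H^{n+1}Q^{-n}).
\]
\end{lemma}

\begin{proof}
If $H_{k_1}(A)>T$, some nonzero $\rr\in\Lambda$ has $\|\xx+X\yy\|^m\leq T^{-\alpha}Q^{-n}$ and $\|\yy\|\leq Q$. By \eqref{slab}, the probability is $\ll T^{-\alpha}Q^{-n}\sum\|\rr\|^{-m}$, summed over $\rr\in\Lambda$ with $0<\|\rr\|\ll Q$. By Lemma \ref{lembasis}, the shell $2^{i-1}<\|\rr\|\leq2^i$ $(i\in\Z)$ contributes $O(H2^{in})$ to the sum if $2^i<H$, and $O(2^{in})$ otherwise. So the sum is $O(H^{n+1}+Q^n)$.
\end{proof}

\section{Lower bound}

Here we prove Theorem \ref{thmquant}(i). We take $\kappa_j=\phi(Q_j)$.

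\subsection{Sketch of the proof}
Suppose that $B(\psi)$ has a cheap cover. At step $j$, delete from $\KK$ a neighborhood of $W_j(\kappa_j)$ and the balls of the cover of radius about $2^{-j}$. The first loss can be estimated relative to the set that remained about $|\log\kappa_j|$ steps earlier, and by induction that set is hardly larger than the present one. The second loss is negligible. So something always remains, which contradicts compactness.

\subsection{The proof}
Let $\widehat W_j$ be the union of the cubes of level $j+\ell_j$ that meet $W_j(\kappa_j)$. Let $U_j$ be a union of cubes of level $j$, to be chosen later, and put
\[
S_j=\KK\setminus\bigcup_{h<j}(\widehat W_h\cup U_h).
\]
Let $i(j)$ be the largest $i\geq1$ with $i+D\ell_i\leq j$, or $0$ if there is none.

\begin{claim}\label{claimloss}
There is a constant $K_1$, independent of the sets $U_j$, such that for all $j\geq0$,
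\[
|S_{i(j)}\cap\widehat W_j|\leq a_j|S_{i(j)}|,\qquad\text{where }a_j=\omega\kappa_j\big(1+K_1M+K_12^{-\alpha j/2}\big).
\]
\end{claim}

\begin{proof}
By Lemma \ref{lemthick}, $\widehat W_j\subset W_j(\kappa_j+\kappa_j^2)$. Let $i=i(j)$. If $i=0$, apply Proposition \ref{propfirst} to the cube $S_0=\KK$. Otherwise, up to a null set, $S_i$ is a union of cubes $C$ of level $k=i+\ell_i$. Each contains a point of $S_i$, so Lemma \ref{lemheight}(a) and \eqref{heights} give $H_C\ll2^{m\ell_i}/\kappa_i\leq2^{d\ell_i}$. Moreover $\alpha(j-k)/2\geq(D-1)\ell_i/(2d)\geq(2d+1)\ell_i$. Hence
\[
H_C^2\,2^{-\alpha(j-k)/2}\ll2^{-\ell_i}\leq M.
\]
Apply Proposition \ref{propfirst} to each $C$ and sum.
\end{proof}

The maximality of $i=i(j)$ gives $j-i\leq D\ell_{i+1}$, so $\sum_{h=i}^j\kappa_h\leq\kappa_i+D\ell_{i+1}\kappa_{i+1}$. By \eqref{lag}, there is $\epsilon\asymp M|\log M|$ such that
\begin{equation}\label{window}
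\sum_{h=i(j)}^ja_h\leq\epsilon\qquad\text{for all }j.
\end{equation}
Put $\tau=e^{8\epsilon}$, and note that $\tau\leq2$ because $M$ is small. As $\tau(1+K_1M)=1+O(M|\log M|)$, it suffices to derive a contradiction from the assumptions
\[
L_{f,\psi}>\tau(1+K_1M)\eta,\qquad\HH^f(B(\psi))<\infty.
\]

\subsection{Completion of the proof}
Since $F_\psi$ is unbounded, the first assumption and \eqref{sum} give
\[
\rho^{mn}\exp\Big(\tau\sum_{h<k(\rho)}a_h\Big)=o(f(\rho))\qquad(\rho\to0).
\]
By the second, $B(\psi)$ has covers by arbitrarily small balls for which $\sum f(\rho)$ stays bounded. Given such a cover, let $U_j$ be the union of the cubes of level $j$ that meet a ball of the cover whose radius satisfies $k(\rho)=j$. Each ball adds $O(\rho^{mn})$ to $|U_j|$. So we can choose the cover in such a way that
\begin{equation}\label{cover}
\sum_{j\geq0}w_j\leq\epsilon,\qquad\text{where }w_j=|U_j|\exp\Big(\tau\sum_{h<j}a_h\Big).
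\end{equation}

Put $z_j=a_j+w_j\leq2\epsilon$. We prove by induction on $j$ that
\begin{equation}\label{induction}
|S_{j+1}|\geq e^{-\tau z_j}|S_j|.
\end{equation}
Assume this for all smaller indices. Then \eqref{window}, \eqref{cover} and $|S_0|=1$ give
\[
|S_{i(j)}|\leq e^{4\epsilon}|S_j|,\qquad|U_j|=w_j\exp\Big(-\tau\sum_{h<j}a_h\Big)\leq e^{2\epsilon}w_j|S_j|.
\]
Since $S_j\subset S_{i(j)}$, Claim \ref{claimloss} yields
\[
|S_j|-|S_{j+1}|\leq a_j|S_{i(j)}|+|U_j|\leq e^{4\epsilon}z_j|S_j|.
\]
Finally, $e^{4\epsilon}z_j=\tau z_je^{-4\epsilon}\leq\tau z_je^{-\tau z_j}\leq1-e^{-\tau z_j}$. This proves \eqref{induction}, so no $S_j$ is empty.

On the other hand, since $\phi$ is nonincreasing, a solution of \eqref{approx} remains a solution when divided by the greatest common divisor of its coordinates. So every $A\in\KK\setminus B(\psi)$ lies in some $W_j(\kappa_j)$, and hence in the interior of $\widehat W_j$ relative to $\KK$. Likewise, every $A\in\KK\cap B(\psi)$ lies in the relative interior of some $U_j$. By compactness, $S_j$ is empty for large $j$. This contradiction proves Theorem \ref{thmquant}(i).\qed

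\section{Upper bound}

Here we prove Theorem \ref{thmquant}(ii), with $\sigma=\alpha/(4b)$. We take $\kappa_j=\phi(Q_{j+1})$.

\subsection{Sketch of the proof}
Group the steps into blocks on which $\sum\kappa_j$ is about $M^{1/2}$. Shortly after the start of a block, most subcubes have small height. On these subcubes a matrix rarely has two approximations within the block, so the proportion deleted is almost the first moment.

\subsection{The proof}
Every $A\in\KK\cap B(\psi)$ lies in only finitely many $W_j(\kappa_j)$. By Lemma \ref{lemheight}(b), for some $k_0$ it belongs to
\[
Z=\{A\in\KK:A\notin W_k(\kappa_k)\text{ and }H_k(A)\leq K_0/\kappa_k\text{ for all }k\geq k_0\}.
\]
Since $B(\psi)$ is invariant under integer translations, it suffices to fix $k_0$ and show that $\HH^f(Z)=0$. Let $Z_k$ be the union of the cubes of level $k$ that meet $Z$. These sets decrease with $k$.

\begin{lemma}\label{lemblock}
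There is a constant $K_2$ such that if $k_0\leq k<k_2$ and $\beta=\sum_{k\leq j<k_2}\kappa_j\in[M^{1/2},2M^{1/2}]$, then
\[
|Z_{k_2}|\leq\big(1-(1-K_2M^\sigma)\omega\beta\big)|Z_k|.
\]
\end{lemma}

\begin{proof}
Put $k_1=k+D\ell_k$ and
\[
J=\{j:j\geq k_1+D\ell_k,\ j+\ell_j\leq k_2\},\qquad N=\sum_{j\in J}N_j^{\kappa_j-\kappa_j^2}.
\]
By Lemma \ref{lemthick}, a cube of level $k_2$ containing a point with $N\geq1$ lies in $W_j(\kappa_j)$ for some $j\in J$, and so misses $Z$. It is therefore enough to prove that
\begin{equation}\label{goal}
\PP_C(N\geq1)\geq(1-O(M^\sigma))\,\omega\beta
\end{equation}
for each cube $C$ of level $k$ that meets $Z$.

The indices in $[k,k_2)$ missing from $J$ consist of an initial segment of length at most $2D\ell_k$ and a final segment $[j_0,k_2)$ of length less than $\ell_{j_0}$. By \eqref{lag},
\begin{equation}\label{mass}
\sum_{j\in J}(\kappa_j-\kappa_j^2)=\beta+O(M|\log M|)=\beta\big(1+O(M^{1/4})\big).
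\end{equation}

Let $T=M^{-1/(4b)}$, so that $T^{-\alpha}=M^\sigma$. Since $C$ meets $Z$, we have $H_C\ll1/\kappa_k\leq2^{\ell_k}$, whereas $2^{\alpha(k_1-k)}\geq2^{2\ell_k}$. By Lemma \ref{lemreturn} and \eqref{heights}, all but a proportion $O(M^\sigma)$ of the subcubes $C'\subset C$ of level $k_1$ satisfy $H_{C'}\ll T$. On such a subcube, and for $j\in J$, the relative error in Proposition \ref{propfirst} is $\ll T^22^{-\ell_k}\leq M$. Hence \eqref{mass} and Propositions \ref{propfirst} and \ref{propsecond} give
\[
\E_{C'}N=\omega\beta\big(1+O(M^{1/4})\big),\qquad\E_{C'}\big(N(N-1)\big)\ll T^b\beta^2\ll M^{1/4}\beta.
\]
Now $\PP_{C'}(N\geq1)\geq\E_{C'}N-\E_{C'}(N(N-1))$. Summing over these subcubes proves \eqref{goal}.
\end{proof}

As $\kappa_j\leq M$ and $\sum_j\kappa_j=\infty$, the integers $j\geq k_0$ can be divided into consecutive blocks to which Lemma \ref{lemblock} applies. Apply it to the complete blocks below $k(\rho)$, and use $1-x\leq e^{-x}$ and \eqref{sum}. With an implied constant depending also on $k_0$, we get
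\[
|Z_{k(\rho)}|\ll\exp\big(-(1-K_2M^\sigma)\,\eta F_\psi(\rho^{-\alpha})\big).
\]
If $L_{f,\psi}<\eta(1-K_2M^\sigma)$, then, since $F_\psi$ is unbounded, \eqref{box} gives $\HH^f(Z)=0$. This completes the proof of Theorem \ref{thmquant}.\qed

\appendix
\section{Index of notation}

\begin{itemize}
\item \S1: $d$, $\alpha$, $\MM$, $\phi$, $B(\psi)$, $\eta$, $\theta$, $F_\psi$, $M=M_\psi$, $L_{f,\psi}$.
\item \S2: $\HH^f$, $\KK$, cubes and their levels, $A_C$, $k(\rho)$.
\item \S4.1: height, $\Lambda_k(A)$, $H_k(A)$, $\Lambda_C$, $H_C$, $X$, $u_X$.
\item \S4.2: $Q_j$, $N_j^\kappa$, $W_j(\kappa)$.
\item \S4.3: $\kappa_j$, $\ell_j$, $\omega=\theta\log2$, $D=6d^2$.
\item \S5: $\PP_C$, $\E_C$, $b=2mn+2d$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BHNS} D. Badziahin, S. Harrap, E. Nesharim and D. Simmons, \emph{Schmidt games and Cantor winning sets}, arXiv:1804.06499.

\bibitem{BaV} D. Badziahin and S. Velani, \emph{Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. \textbf{228} (2011), 2766--2796.

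\bibitem{BeV} V. Beresnevich and S. Velani, \emph{Classical metric Diophantine approximation revisited: the Khintchine--Groshev theorem}, Int. Math. Res. Not. (2010), 69--86.

\bibitem{BK} R. Broderick and D. Kleinbock, \emph{Dimension estimates for sets of uniformly badly approximable systems of linear forms}, Int. J. Number Theory \textbf{11} (2015), 2037--2054.

\bibitem{BM} Y. Bugeaud and N. Moshchevitin, \emph{Badly approximable numbers and Littlewood-type problems}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 215--226.

\bibitem{Cassels} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{Dani} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem{Gallagher} P. X. Gallagher, \emph{Metric simultaneous diophantine approximation II}, Mathematika \textbf{12} (1965), 123--127.

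\bibitem{Hensley} D. Hensley, \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory \textbf{40} (1992), 336--358.

\bibitem{Jarnik} V. Jarn\'ik, \emph{Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. \textbf{36} (1928--29), 91--106.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. \textbf{148} (1998), 339--360.

\bibitem{Kurzweil} J. Kurzweil, \emph{A contribution to the metric theory of diophantine approximations}, Czechoslovak Math. J. \textbf{1} (1951), 149--178.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. \textbf{42} (2010), 295--300; arXiv:0706.0223.

\bibitem{Schmidt} W. M. Schmidt, \emph{Badly approximable systems of linear forms}, J. Number Theory \textbf{1} (1969), 139--154.

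\bibitem{Simmons} D. Simmons, \emph{A Hausdorff measure version of the Jarn\'ik--Schmidt theorem in Diophantine approximation}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018), 413--459; arXiv:1509.03885.

\bibitem{Sprindzuk} V. G. Sprind\v zuk, \emph{Metric theory of Diophantine approximations}, Winston--Wiley, 1979.

\bibitem{Weil} S. Weil, \emph{Jarn\'ik-type inequalities}, Proc. Lond. Math. Soc. \textbf{110} (2015), 172--212.

\bibitem{YZ} B. Yang and T. Zhu, \emph{Exponent of convergence for Hausdorff dimension of Dirichlet-improvable vectors}, arXiv:2609.35009.

\end{thebibliography}

\end{document}
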